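\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pr}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ricci flow and conformally compact Einstein metrics]
{A short proof of the convergence of normalized Ricci flows to conformally compact Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qing, Shi and Wu proved that the normalized Ricci flow deforms a non-degenerate,
sufficiently Ricci pinched, asymptotically hyperbolic metric into a conformally
compact Einstein metric with the same conformal infinity. We give a short proof of
this theorem, under fewer hypotheses. Only the size of $Ric+(n-1)g$ has to be
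estimated, by one energy inequality and one barrier. Long time existence and
regularity at the boundary then both follow from an elementary interpolation
inequality. Their two convergence theorems on general complete manifolds and their
perturbation theorem are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem arising from the work of Fefferman and Graham \cite{FG} is to find a
conformally compact Einstein metric with a prescribed conformal infinity. Near a
non-degenerate solution it was solved by elliptic methods in \cite{GL} \cite{Bi}
\cite{Lee}. Qing, Shi and Wu \cite{QSW} gave a parabolic construction, building on
the work of Ye \cite{Ye} on closed manifolds and of Li and Yin \cite{LY} on
hyperbolic space. It uses the normalized Ricci flow (NRF) on a manifold $\cM^n$,
\begin{equation}\label{NRF}
\pr_t g=-2h,\qquad g(0)=g_0,\qquad\text{where } h=Ric+(n-1)g .
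\end{equation}
The purpose of this paper is to give a simpler proof of their results.

Manifolds are connected, and metrics on them are smooth and complete. Let
$L=\Delta_L+2(n-1)$, where $\Delta_L$ is the Lichnerowicz Laplacian on symmetric
$2$-tensors. With the convention $R_{ij}=g^{pq}R_{ipjq}$, the quadratic form of $L$ is
$$
Q_g(u)=\int_\cM\big(|\nabla u|^2-2R_{ipjq}u^{ij}u^{pq}+2h_{ik}u^k_ju^{ij}\big)\,dv .
$$
The \emph{non-degeneracy} $\lambda(g)$ is the infimum of $Q_g(u)/\int|u|^2dv$ over
nonzero $u\in W^{1,2}$. Given positive constants $k_0,k_1,v_0,\lambda_0$, we say that
$g$ satisfies the condition $\cB=\cB(k_0,k_1,v_0,\lambda_0)$ if
$$
|Rm|\le k_0,\quad |\nabla Rm|\le k_1,\quad
\inf_{x}\operatorname{vol}B(x,1)\ge v_0,\quad \lambda(g)\ge\lambda_0 .
$$
We write $d$ for the distance of $g_0$, and measure the Ricci pinching by
$$
E_\beta=\sup_{x\in\cM}\int_\cM e^{-2\beta d(x,\cdot)}\,|h_{g_0}|^2\,dv_{g_0}.
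$$

\begin{theo}\label{main1}
Let $n\ge3$ and $0\le\beta<\sqrt{\lambda_0}$. There is
$\eta=\eta(n,k_0,k_1,v_0,\lambda_0,\beta)>0$ with the following property. If $g_0$
satisfies $\cB$ and $E_\beta\le\eta$, then NRF from $g_0$ exists for all $t\ge0$ and
converges exponentially, with all derivatives, to a non-degenerate Einstein metric.
\end{theo}

The case $\beta=0$ contains \cite[Theorem 1.1]{QSW}. Another choice of $\beta$ gives
\cite[Theorem 1.2]{QSW}:

\begin{theo}\label{main2}
Let $n\ge3$, and let $\alpha,\gamma,C_0>0$ with $\gamma>\frac\alpha2-\sqrt{\lambda_0}$.
There is $\epsilon=\epsilon(n,k_0,k_1,v_0,\lambda_0,\alpha,\gamma,C_0)>0$ such that
the conclusion of Theorem \ref{main1} holds whenever
\begin{enumerate}[(1)]
\item $g_0$ satisfies $\cB$;
\item $\int_\cM e^{-\alpha d(x,\cdot)}dv_{g_0}\le C_0$ for every $x\in\cM$;
\item $|h_{g_0}|\le\epsilon e^{-\gamma d(x_0,\cdot)}$ for some $x_0\in\cM$.
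\end{enumerate}
\end{theo}

The main theorem is the following. The terminology is recalled in Section 4.

\begin{theo}\label{main3}
Let $n\ge5$ and $\gamma>\max\{2,\frac{n-1}2-\sqrt{\lambda_0}\}$. There is
$\epsilon=\epsilon(n,k_0,k_1,v_0,\lambda_0,\gamma)>0$ with the following property.
Let $g_0$ be asymptotically hyperbolic of $C^2$ regularity, and suppose that
\begin{enumerate}[(1)]
\item $g_0$ satisfies $\cB$;
\item $|h_{g_0}|\le\epsilon e^{-\gamma d(x_0,\cdot)}$ for some $x_0\in\cM$.
\end{enumerate}
Then NRF from $g_0$ exists and is asymptotically hyperbolic of $C^2$ regularity for
all $t\ge0$. It converges exponentially to a conformally compact Einstein metric of
$C^2$ regularity whose conformal infinity is that of $g_0$.
\end{theo}

This contains \cite[Theorem 1.3]{QSW}, which assumes in addition that
$\gamma(n-1-\gamma)>2$ and $|\nabla h_{g_0}|\le Ce^{-\gamma d(x_0,\cdot)}$.
For completeness we also deduce the application \cite[Theorem 1.4]{QSW}.

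\begin{theo}\label{main4}
Let $n\ge5$ and $0<\alpha<1$. Let $g$ be a conformally compact Einstein metric of
$C^2$ regularity on $\cM^n$, with smooth conformal infinity $[\hat g]$ and
$\sqrt{\lambda(g)}>\frac{n-1}2-2$. If a smooth metric $\hat g_1$ on $\pr\cM$ is close
enough to $\hat g$ in $C^{2,\alpha}$, then $[\hat g_1]$ is the conformal infinity of a
conformally compact Einstein metric of $C^2$ regularity on $\cM$.
\end{theo}

The main simplification comes from the inequality
\begin{equation}\label{key}
\big(|h|+|\nabla h|+|\nabla^2h|\big)(x,t)\le
C_m\,\min\{t,1\}^{-1+\frac1m}\Big(\sup_{B_{g(t)}(x,2)}|h|(\cdot,t)\Big)^{1-\frac2m},
\end{equation}
valid for every $m\ge3$. It follows from Shi's estimates and Taylor's formula along
geodesics. The time factor is integrable at $t=0$, and the exponent of $|h|$ is as
close to $1$ as we like. With $m=3$ it closes the continuity argument in one step,
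with no separate short time analysis. With $m$ large it turns decay of $|h|$ of any
order greater than $2$ into $C^2$ regularity at the boundary. Thus we need neither
the evolution equations for $\nabla h$ and $\nabla^2h$ nor the estimates derived from
them in \cite{QSW}.

The estimates for $|h|$ itself also become elementary. A Lipschitz bound replaces the
injectivity radius estimate, the Sobolev inequality and Moser iteration. The calculus
test at a first zero replaces the non-compact maximum principle adapted in \cite{QSW}
from \cite{EH}. Bishop's inequality replaces the volume estimate in M\"obius charts.
The results quoted in the proofs of Theorems \ref{main1}--\ref{main3} are volume
comparison and the textbook existence theorem and derivative estimates for the Ricci
flow, which are stated in Section 2.

Several ideas come from earlier work. The interplay between non-degeneracy and the
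decay of $h$ is due to \cite{Ye}, and its localization by a Gaussian weight to
\cite{LY}. We use instead exponential weights in the manner of Agmon and Davies
\cite{Ag} \cite{Da}; norms similar to $E_\beta$ appear in the elliptic work \cite{HJ}.
Improving decay in time by interpolation goes back to \cite{Ha}, and the passage from
$L^2$ to $L^\infty$ by a gradient bound is used in \cite{SSS}. Powers of a defining
function serve as barriers in \cite{GL}, and the differential inequality behind
Lemma \ref{barrier} is in essence that of \cite[Section 4]{QSW}. The later stability
theorems of \cite{HJS} \cite{BGIM} \cite{KY} presuppose an Einstein metric with the
given conformal infinity, whereas Theorem \ref{main3} produces one.

Section 2 contains the a priori estimates. Theorems \ref{main1} and \ref{main2} are
proved in Section 3, Theorem \ref{main3} in Section 4, and Theorem \ref{main4} in
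Section 5. Two short appendices record standard formulas.

\section{Estimates for NRF of non-degenerate metrics}

Let $g_0$ satisfy $\cB$. Norms and derivatives refer to $g(t)$ unless marked otherwise,
balls are closed, and $\tau=\tau(t)=\min\{t,1\}$. On a time interval of length one,
NRF differs from the Ricci flow by a rescaling and a change of time which are
controlled by $n$. So the following general facts about the Ricci flow apply to it.

First, there is a unique maximal solution $g(t)$, $0\le t<T_*$, which is complete and
has bounded curvature on compact time intervals. If $T_*<\infty$, its curvature is
unbounded on $\cM\times[0,T_*)$ (\cite{Shi} \cite{CZ}). Second, if $|Rm|\le k$ on
$\cM\times[0,T]$ and $|\nabla Rm|\le k_1$ at $t=0$, then
\begin{equation}\label{shi}
|\nabla^mRm|\le C(m,n,k,k_1)\,\tau^{-\frac{m-1}2}\qquad(m\ge1,\ 0<t\le T).
\end{equation}
These are Shi's derivative estimates in the form due to Lu; see
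\cite[Theorem 3.29]{MT} or \cite[Theorem D.1]{KL}. One applies them with one initial
derivative on $[0,t]$ if $t\le1$, and with none on $[t-1,t]$ if $t>1$.

\begin{lemm}\label{interpolation}
Suppose $|Rm|\le k$ on $\cM\times[0,T]$. For $0\le j<m$ and $0<t\le T$,
$$
|\nabla^jh|(x,t)\le C(m,n,k,k_1)\,\tau^{-\frac{j(m-1)}{2m}}
\Big(\sup_{B_{g(t)}(x,j)}|h|(\cdot,t)\Big)^{1-\frac jm}.
$$
In particular \eqref{key} holds, with $C_m=C(m,n,k,k_1)$.
\end{lemm}

\begin{proof}
We may assume $j\ge1$. For a smooth function $f$ on $[0,1]$ and $0<s\le1$, the Taylor
polynomial of degree $m-1$ of $z\mapsto f(sz)$ is bounded on $[0,1]$ by
$\sup|f|+s^m\sup|f^{(m)}|$. All norms on such polynomials are equivalent, so
$$
s|f'(0)|\le C\big(\sup|f|+s^m\sup|f^{(m)}|\big).
$$
Let $u$ be a tensor with $|u|\le A_0$ and $|\nabla^mu|\le A_m$ on $B(x,j)$, where
$0<A_0\le A_m$. Take for $f$ the components of $u$ in a parallel frame along a unit
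speed geodesic, and take $s=(A_0/A_m)^{1/m}$. This gives
$|\nabla u|\le CA_m(A_0/A_m)^{1-1/m}$ on $B(x,j-1)$. Repeating the step with
$(\nabla u,m-1)$ in place of $(u,m)$, and so on, we get
$$
|\nabla^ju|(x)\le CA_m(A_0/A_m)^{1-j/m}.
$$
Since $h$ is bounded and $\nabla^mh=\nabla^mRic$, by \eqref{shi} we may take $u=h$ and
$A_m=C\tau^{-(m-1)/2}$. Summing over $j\le2$, and using again that $h$ is bounded,
gives \eqref{key}.
\end{proof}

The continuity argument will involve the single quantity
$$
I(T)=\int_0^T\sup_\cM H(\cdot,t)\,dt,\qquad H=|h|+|\nabla h|+|\nabla^2h| .
$$
By \eqref{key}, $I$ is finite and continuous on $[0,T_*)$. Let $\nabla_0$ be the
connection of $g_0$, and define the pointwise norm
$|u|_2=\sum_{j\le2}|\nabla_0^ju|_{g_0}$.

\begin{lemm}\label{close}
There is $\delta_0=\delta_0(n,k_0)>0$ such that, if $I(T)\le\delta\le\delta_0$, then
for $0\le t\le T$
\begin{gather*}
|h|_2\le C(n)H,\qquad |g(t)-g_0|_2\le C(n)\delta\le\tfrac12,\\
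|Rm|\le k_0+1,\qquad \lambda(g(t))\ge\lambda_0-C(n,k_0,\lambda_0)\delta .
\end{gather*}
\end{lemm}

\begin{proof}
At a point where $|g-g_0|_2\le\frac12$, the two metrics are equivalent, and the tensor
$\nabla-\nabla_0=g^{-1}*\nabla_0g$ and its $\nabla_0$-derivative are bounded by
$C(n)|g-g_0|_2$. At such a point, therefore,
\begin{equation}\label{comparison}
|h|_2\le C(n)H,\qquad |Rm_g-Rm_{g_0}|\le C(n,k_0)|g-g_0|_2 .
\end{equation}
Fix $x$. As long as $|g-g_0|_2(x)\le\frac12$, integration of \eqref{NRF} gives
$|g-g_0|_2(x)\le2C(n)\delta$. For small $\delta_0$ this is less than $\frac12$, so the
bound persists up to time $T$. The first three assertions follow.
Comparing integrands, we also have
$$
|Q_{g(t)}(u)-Q_{g_0}(u)|\le C\delta\int_\cM\big(|\nabla_0u|_{g_0}^2+|u|_{g_0}^2\big)dv_{g_0}
\le C\delta\,Q_{g_0}(u),
$$
where the last step uses $|Rm_{g_0}|\le k_0$ and $\lambda(g_0)\ge\lambda_0$. The $L^2$
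norms of the two metrics agree up to a factor $1+O(\delta)$, so the last assertion
follows.
\end{proof}

In the rest of this section and in Section 3, constants depend only on
$n,k_0,k_1,v_0,\lambda_0,\beta$, unless indicated otherwise.

\begin{lemm}\label{decay}
Let $0\le\beta<\sqrt{\lambda_0}$. There are $\delta_1\in(0,\delta_0]$ and $\mu,C>0$
such that $I(T)\le\delta_1$ implies
$$
|h|\le C\,E_\beta^{1/(n+2)}e^{-\mu t}\quad\text{on }\cM\times[0,T].
$$
\end{lemm}

\begin{proof}
Write $\lambda_0=\beta^2+3a$. Fix $x\in\cM$ and let $d=d(x,\cdot)$. By Lemma
\ref{close} we can choose $\delta_1$ so that, for $t\le T$,
$$
\lambda(g(t))\ge\beta^2+2a,\qquad \beta^2|\nabla d|^2\le\beta^2+a,\qquad|\nabla d|^2\le2 .
$$
By volume comparison, $e^{-2Kd}$ is integrable for some $K>0$. For $N>0$ set
$$
\phi=\min\{e^{-\beta d},\ Ne^{-Kd-2K^2t}\},\qquad J(t)=\int_\cM\phi^2|h|^2dv .
$$
Both functions in the minimum satisfy
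$\phi\,\pr_t\phi+|\nabla\phi|^2\le(\beta^2+a)\phi^2$ almost everywhere, hence so does
$\phi$. The second one is there only to make $\phi$ and its first derivatives
$O(e^{-Kd})$. Since $h$, $\nabla h$ and $\sqrt\tau\,\nabla^2h$ are bounded by
\eqref{shi}, it follows that $\phi h\in W^{1,2}$, that $J$ is absolutely continuous, and
that we may differentiate under the integral and integrate by parts. We use
$\pr_th=-Lh$ (see \eqref{evolution}) and the identity
$\langle\nabla h,\nabla(\phi^2h)\rangle=|\nabla(\phi h)|^2-|\nabla\phi|^2|h|^2$.
For almost every $t$ they give
\begin{align*}
\tfrac12J'&\le-Q_{g(t)}(\phi h)+\int_\cM(\phi\,\pr_t\phi+|\nabla\phi|^2)|h|^2dv
+C(n)\big(\sup_\cM|h|\big)J\\
&\le\big(-a+C(n)\sup_\cM|h|\big)J .
\end{align*}
The term with $\sup|h|$ accounts for the variation of the norm and of the volume form,
and its time integral is at most $C(n)\delta_1$. Since $J(0)\le E_\beta$, we get
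$J(t)\le CE_\beta e^{-2at}$. Letting $N\to\infty$,
$$
\int_{B_{g_0}(x,1)}|h|^2\,dv_{g_0}\le CE_\beta e^{-2at}.
$$

By Lemma \ref{close} and \eqref{shi} with $m=1$, there is a constant $\Lambda$ such that
$|h|(\cdot,t)$ is at most $\Lambda$ and is $\Lambda$-Lipschitz for $g_0$. Let
$b=|h|(x,t)$. Then $|h|\ge b/2$ on $B_{g_0}(x,b/(2\Lambda))\subset B_{g_0}(x,1)$. The
smaller ball has volume at least $b^n/C$, by the Bishop--Gromov inequality and the bound
$v_0$. Hence $b^{n+2}\le CE_\beta e^{-2at}$, which is the claim with $\mu=2a/(n+2)$.
\end{proof}

\section{Long time existence and convergence}

We prove Theorem \ref{main1} in a slightly more precise form.

\begin{theo}\label{global}
Let $g_0$ satisfy $\cB$ and let $0\le\beta<\sqrt{\lambda_0}$. For each
$\delta\in(0,\delta_1]$ there is $\eta=\eta(n,k_0,k_1,v_0,\lambda_0,\beta,\delta)>0$ such
that $E_\beta\le\eta$ implies
$$
T_*=\infty,\qquad I(\infty)\le\delta,\qquad |h|\le Ce^{-\mu t}.
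$$
Moreover $g(t)$ converges exponentially, with all derivatives, to a non-degenerate
Einstein metric $g(\infty)$.
\end{theo}

\begin{proof}
Suppose $T<T_*$ and $I(T)\le\delta$. Then $|Rm|\le k_0+1$ up to time $T$. For small
$\eta\le1$, Lemma \ref{decay} and \eqref{key} with $m=3$ give
$$
I(T)\le C\eta^{\frac1{3(n+2)}}\int_0^\infty\tau^{-2/3}e^{-\mu t/3}dt\le\frac\delta2 .
$$
So the continuous function $I$, which starts at $0$, never reaches $\delta$. Hence the
curvature stays bounded, $T_*=\infty$, and Lemma \ref{decay} applies for all time.

Lemma \ref{interpolation} with $m=2j$ now gives $|\nabla^jh|\le C_je^{-\mu t/2}$ for
$j\ge1$ and $t\ge1$. Let $D$ be the connection of $g(1)$. If $D^ig$ is bounded on
$\cM\times[1,\infty)$ for all $i<j$, then expressing $D$ in terms of $\nabla$ yields
$$
|\pr_tD^jg|=2|D^jh|\le C_je^{-\mu t/2}(1+|D^jg|).
$$
By Gronwall's inequality and induction, every $D^jg$ is bounded and converges
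exponentially. By Lemma \ref{close} and the choice of $\delta_1$, the limit is a complete
non-degenerate metric. It satisfies $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\beta=\max\{0,\frac\alpha2-\gamma\}<\sqrt{\lambda_0}$. Since
$2\beta+2\gamma\ge\alpha$, replacing both distances by the smaller one shows that
$$
e^{-2\beta d(x,y)-2\gamma d(x_0,y)}\le e^{-\alpha d(x,y)}+e^{-\alpha d(x_0,y)} .
$$
Therefore
\begin{equation}\label{Esmall}
E_\beta\le2C_0\epsilon^2,
\end{equation}
and Theorem \ref{global} applies.
\end{proof}

\section{NRF of asymptotically hyperbolic metrics}

Now let $\cM$ be the interior of a compact manifold $\overline\cM$ with boundary $\pr\cM$.
Fix a defining function $\rho$: it is smooth on $\overline\cM$, positive on $\cM$, and has
$\rho=0$ and $d\rho\ne0$ on $\pr\cM$. A metric $g$ is \emph{conformally compact of $C^2$
regularity} if $\bar g=\rho^2g$ extends to a $C^2$ metric on $\overline\cM$. Its
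\emph{conformal infinity} is the conformal class of $\bar g|_{T\pr\cM}$, and is called
smooth if this metric is smooth. The metric $g$ is \emph{asymptotically hyperbolic} if,
in addition, its sectional curvatures tend to $-1$ at $\pr\cM$. By Appendix A this means
that $|d\rho|_{\bar g}=1$ on $\pr\cM$, and then, with $\omega=d\rho/\rho$ and $s\in\mathbb R$,
\begin{equation}\label{AH}
\begin{gathered}
|\omega|=1+O(\rho),\qquad
\rho^{-s}\nabla^2\rho^s=s(s+1)\,\omega\otimes\omega-sg+O(\rho),\\
R_{ipjq}=-(g_{ij}g_{pq}-g_{iq}g_{pj})+O(\rho).
\end{gathered}
\end{equation}
The errors are measured with $g$. In this section the constants $C$, and those implicit
in $O(\rho)$, may depend on $g_0$, $\rho$ and $x_0$, but not on $t$. They play no part in
the choice of $\epsilon$.

\begin{lemm}\label{barrier}
Let $s(n-1-s)>2$. There is $\delta_2=\delta_2(n,k_0,s)\in(0,\delta_0]$ with the following
property. Let $g_0$ be asymptotically hyperbolic of $C^2$ regularity and satisfy $\cB$.
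Suppose that $T_*=\infty$, that $I(\infty)\le\delta_2$, that $|h|\le Ce^{-\mu t}$ with
$\mu>0$, and that $|h|(\cdot,0)\le C\rho^s$. Then there are $A,\nu>0$ such that
$$
|h|\le Ae^{-\nu t}\rho^s\quad\text{on }\cM\times[0,\infty).
$$
\end{lemm}

\begin{proof}
Write $s(n-1-s)=2+3\kappa$. By \eqref{AH} for $g_0$, Lemma \ref{close} and
\eqref{comparison}, at all times
\begin{gather*}
\rho^{-s}\Delta\rho^s=-(2+3\kappa)+O(\delta_2)+O(\rho),\qquad
\rho\,\Delta\rho^{-1}=n+O(\delta_2)+O(\rho),\\
R_{ipjq}h^{ij}h^{pq}=|h|^2-(\tr h)^2+\big(O(\delta_2)+O(\rho)\big)|h|^2 .
\end{gather*}
The constants in $O(\delta_2)$ depend only on $n,k_0,s$. So we can choose
$\delta_2(n,k_0,s)$, and then $\rho_1>0$ depending on $g_0$, such that on $\{\rho<\rho_1\}$
$$
\Delta\rho^s\le-(2+2\kappa)\rho^s,\quad \Delta\rho^{-1}\le(n+1)\rho^{-1},\quad
2R_{ipjq}h^{ij}h^{pq}\le(2+\kappa)|h|^2 .
$$
Let $P=\pr_t-\Delta-(2+\kappa)$, $\nu=\min\{\mu,\kappa\}$ and $\ell=n+4+\kappa$. On
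$\{\rho<\rho_1\}$ these inequalities and \eqref{kato} give
\begin{equation}\label{signs}
P(e^{-\nu t}\rho^s)\ge0,\qquad P(e^{\ell t}\rho^{-1})>0,\qquad
P|h|\le0\ \text{ where }h\ne0 .
\end{equation}
By hypothesis there is $A$ such that $|h|\le Ae^{-\nu t}\rho^s$ whenever $t=0$ or
$\rho\ge\rho_1$. For $\zeta>0$ consider
$$
w=Ae^{-\nu t}\rho^s+\zeta e^{\ell t}\rho^{-1}-|h| .
$$
It is positive if $t=0$ or $\rho\ge\rho_1$. Since $h$ is bounded, it is also positive
outside a fixed compact subset of $\cM$. So if $w$ is not positive everywhere, it has a
first zero in time, with $t>0$ and $\rho<\rho_1$. There $h\ne0$, so $w$ is smooth nearby,
and $w=0$, $\pr_tw\le0$, $\Delta w\ge0$. Thus $Pw\le0$, contrary to \eqref{signs}. Hence
$w>0$, and we let $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Convergence.} Choose $\beta\in[0,\sqrt{\lambda_0})$ and $c>1$, depending only on
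$n,\lambda_0,\gamma$, such that $\alpha:=2(\beta+\gamma)>(n-1)c$. If
$\epsilon\le(n-1)(c^2-1)$, then $Ric_{g_0}\ge-(n-1)c^2g_0$. Bishop's inequality then gives,
for every $x$,
$$
\int_\cM e^{-\alpha d(x,\cdot)}dv_{g_0}\le
|S^{n-1}|\int_0^\infty e^{-\alpha r}\Big(\frac{\sinh cr}c\Big)^{n-1}dr=:C_0<\infty .
$$
Let $s=\min\{\gamma,3\}$. Then $s>2$ and $s(n-1-s)\ge s(4-s)\ge3$. By \eqref{Esmall},
Theorem \ref{global} applies with $\delta=\min\{\delta_1,\delta_2\}$ once $\epsilon$ is small
in terms of $n,k_0,k_1,v_0,\lambda_0,\gamma$. This fixes $\epsilon$. The flow exists for all
time and converges exponentially to an Einstein metric $g(\infty)$.

\emph{Decay in space.} By \eqref{AH} we have $|d\rho|_{g_0}\le\rho(1+C\rho)$, which says that
$\log\frac\rho{1+C\rho}$ is $1$-Lipschitz for $g_0$. Hence $e^{-d(x_0,\cdot)}\le C\rho$ and
$|h|(\cdot,0)\le C\rho^s$. Lemma \ref{barrier} gives $|h|\le Ae^{-\nu t}\rho^s$. Choose $m\ge3$
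so large that $\sigma:=s(1-\frac2m)>2$. Since $\omega$ is bounded, $\rho$ changes by at most a
fixed factor on any $g(t)$-ball of radius $2$. So \eqref{key} and Lemma \ref{close} give
$|h|_2\le C\rho^\sigma\tau^{-1+1/m}e^{-\nu t/3}$. Integrating \eqref{NRF}, we obtain
\begin{equation}\label{weighted}
|g(t')-g(t)|_2\le Ce^{-\nu t/3}\rho^\sigma\qquad(0\le t<t'\le\infty).
\end{equation}

\emph{Regularity at the boundary.} Cover $\overline\cM$ by finitely many smooth charts. Since
$\rho^2g_0$ is $C^2$, the Christoffel symbols of $g_0$ are $O(\rho^{-1})$ and their first
derivatives are $O(\rho^{-2})$. The components of a covariant $p$-tensor $v$ are
$O(\rho^{-p}|v|_{g_0})$. Therefore every $2$-tensor $u$ satisfies
$|\pr^j(\rho^2u_{ab})|\le C\rho^{-j}|u|_2$ for $j\le2$, and \eqref{weighted} becomes
$$
\big|\pr^j\big(\rho^2g(t')-\rho^2g(t)\big)_{ab}\big|\le Ce^{-\nu t/3}\rho^{\sigma-j},
\qquad j=0,1,2 .
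$$
Take $t=0$ and recall that $\sigma>2$. For each $t'\le\infty$ we find that $\rho^2g(t')$ extends
to a $C^2$ metric on $\overline\cM$ with the same $2$-jet as $\rho^2g_0$ along $\pr\cM$. So $g(t')$
is asymptotically hyperbolic of $C^2$ regularity, with the conformal infinity of $g_0$. Taking
$t'=\infty$ shows, moreover, that $\rho^2g(t)\to\rho^2g(\infty)$ exponentially in
$C^2(\overline\cM)$.
\end{proof}

\begin{rema}
If $\gamma(n-1-\gamma)>2$, one can take $s=\gamma$, which gives the estimate
$|h|\le Ce^{-\nu t}\rho^\gamma$ of \cite[Section 4]{QSW}. The theorems do not specify a rate in
time, and we have not optimized it: our $\mu$ is smaller than the rate in
\cite[Lemma 2.4]{QSW}.
\end{rema}

\section{Perturbation of the conformal infinity}

As in \cite[Section 5]{QSW}, the initial metric is obtained by changing the beginning of the
Fefferman--Graham expansion and mollifying at the scale of the defining function.

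We use \cite[Theorem A]{CDLS}. For $g$ as in Theorem \ref{main4}, it provides a collar
$\pr\cM\times[0,r_0]$, of class $C^1$ up to the boundary and equal to the identity there, in which
$$
g=r^{-2}(dr^2+G),\qquad G|_{r=0}=\hat g .
$$
Here $G$ is a family of metrics on $\pr\cM$ depending smoothly on the point, on $r$ and on
$r^{n-1}\log r$. As $n\ge5$, $G$ is $C^3$ up to $r=0$. We use this collar as a boundary chart. The
resulting compactification is $C^1$-diffeomorphic, hence diffeomorphic, to the original one
relative to $\pr\cM$, so nothing is lost. By Appendix A,
$G=\hat g+r^2S(\hat g)+o(r^2)$, with $S(\hat g)$ given by \eqref{schouten}.

\begin{lemm}\label{extension}
Let $\varepsilon=\|\hat g_1-\hat g\|_{C^{2,\alpha}}$ be small. There is a smooth family $q=q(r)$ of
symmetric $2$-tensors on $\pr\cM$, supported in $r<r_0$, such that
$$
G+q=\hat g_1+r^2S(\hat g_1)+o(r^2),\qquad\|q\|_{C^2}\le C\varepsilon,\qquad
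|\pr^3q|\le C\varepsilon r^{\alpha-1}.
$$
Derivatives are taken in all collar coordinates, and $C$ is independent of $\hat g_1$.
\end{lemm}

\begin{proof}
Let $f_0=\hat g_1-\hat g$ and $f_2=S(\hat g_1)-S(\hat g)$, so that
$\|f_0\|_{C^{2,\alpha}}+\|f_2\|_{C^{0,\alpha}}\le C\varepsilon$. By a partition of unity we may treat
them as smooth compactly supported functions on $\mathbb R^{n-1}$. Take
$\psi\in C_c^\infty(\mathbb R^{n-1})$ with integral $1$ and vanishing moments of orders $1$ and $2$. Put
$$
q(y,r)=\int r^{1-n}\psi\Big(\frac{y-z}r\Big)\big(f_0(z)+r^2f_2(z)\big)dz .
$$
Then $q$ is smooth up to $r=0$, and $q=f_0+r^2f_2+o(r^2)$. Given $y_0$, let $p(y,r)$ be the sum of
$r^2f_2(y_0)$ and the second order Taylor polynomial of $f_0$ at $y_0$. The convolution reproduces
$p$, and $f_0+r^2f_2-p=O(\varepsilon r^{2+\alpha})$ within distance $O(r)$ of $y_0$. Differentiating under
the integral therefore gives $|\pr^j(q-p)|(y_0,r)\le C\varepsilon r^{2+\alpha-j}$ for $j\le3$. Since $p$ is a
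quadratic polynomial in $(y-y_0,r)$ with coefficients $O(\varepsilon)$, the bounds follow. Finally we
multiply by a fixed cut-off function of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $g_0=g+r^{-2}q$. For small $\varepsilon$ it is asymptotically hyperbolic of $C^2$ regularity, with
conformal infinity $[\hat g_1]$. Since $G$ is $C^3$, the metric $g$ has bounded $Rm$ and $\nabla Rm$, its
unit balls have volume bounded below, and
$$
|\nabla_g^j(g_0-g)|_g\le C\sum_{i\le j}r^i|\pr^iq|\le C\varepsilon\qquad(j\le3).
$$
Fix $\lambda_0<\lambda(g)$ with $\sqrt{\lambda_0}>\frac{n-1}2-2$. Comparing quadratic forms as in Lemma
\ref{close}, we see that $g_0$ satisfies $\cB(k_0,k_1,v_0,\lambda_0)$ for all small $\varepsilon$, with fixed
constants.

By \eqref{normal}, the components of $h_{g_0}$ in the collar have the form $F(Z+Y)$, where $F$ is
smooth and
$$
Z=(G,\pr G,\pr^2G,r^{-1}\pr_rG),\qquad Y=(q,\pr q,\pr^2q,r^{-1}\pr_rq).
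$$
Also $F(Z)=0$, because $g$ is Einstein. We have $r^{-1}\pr_rq=\int_0^1(\pr_r^2q)(zr)\,dz$, and likewise for
$G$. Hence $Z$ and $\pr_rZ$ are bounded, $|Y|\le C\varepsilon$, and $|\pr_rY|\le C\varepsilon r^{\alpha-1}$. It follows
that $|\pr_r(h_{g_0})_{ab}|\le C\varepsilon r^{\alpha-1}$. These components vanish at $r=0$ by
\eqref{boundary}, so $|h_{g_0}|_{g_0}\le C\varepsilon r^{2+\alpha}$ in the collar. Outside it $h_{g_0}=0$.

Following the $r$-lines shows that $d(x_0,\cdot)\le C-\log r$ in the collar. Thus
$|h_{g_0}|\le C\varepsilon e^{-(2+\alpha)d(x_0,\cdot)}$ on $\cM$, and for small $\varepsilon$ Theorem \ref{main3}
applies with $\gamma=2+\alpha$.
\end{proof}

\appendix

\section{Curvature of conformally compact metrics}

Let $g=\rho^{-2}\bar g$, and write $\rho_{ij}$ for the $\bar g$-Hessian of $\rho$. The formulas for a
conformal change of metric read
\begin{align*}
\nabla_i\nabla_j\rho&=\rho_{ij}+\rho^{-1}\big(2\,\pr_i\rho\,\pr_j\rho-|d\rho|_{\bar g}^2\,\bar g_{ij}\big),\\
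R_{ipjq}&=-|d\rho|_{\bar g}^2(g_{ij}g_{pq}-g_{iq}g_{pj})+\rho^{-2}\bar R_{ipjq}\\
&\quad+\rho^{-3}(\bar g_{ij}\rho_{pq}+\bar g_{pq}\rho_{ij}-\bar g_{iq}\rho_{pj}-\bar g_{pj}\rho_{iq}).
\end{align*}
If $\bar g$ is $C^2$, the last two terms of $R_{ipjq}$ have $g$-norm $O(\rho)$. Together with
$|\omega|_g=|d\rho|_{\bar g}$, this gives \eqref{AH}. If $\rho=r$ and $\bar g=dr^2+G$, contraction gives
\begin{equation}\label{normal}
h=Ric_{\bar g}+\frac1{2r}\big((n-2)\,\pr_rG+(\tr_G\pr_rG)\,\bar g\big).
\end{equation}
Let $G$ be $C^2$ up to $r=0$. If $h=0$, then \eqref{normal} forces $\pr_rG=0$ at $r=0$. Whenever
$G=\hat g+r^2S+o(r^2)$, we have $Ric_{\bar g}=Ric_{\hat g}-S-(\tr_{\hat g}S)\,dr^2$ at $r=0$. The components of $h$
then extend continuously to the boundary, with
\begin{equation}\label{boundary}
h|_{r=0}=Ric_{\hat g}+(n-3)S+(\tr_{\hat g}S)\,\hat g .
\end{equation}
This vanishes exactly when $S$ equals
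\begin{equation}\label{schouten}
S(\hat g)=-\frac1{n-3}\Big(Ric_{\hat g}-\frac{R_{\hat g}}{2(n-2)}\,\hat g\Big).
\end{equation}

\section{The evolution of $h$}

Under the Ricci flow $\pr_tRic=-\Delta_LRic$, where
$$
(\Delta_Lu)_{ij}=-\Delta u_{ij}-2R_{ipjq}u^{pq}+R_{ik}u^k_j+R_{jk}u^k_i
$$
(see \cite{Ha}). The same equation holds under NRF, because $Ric$ is scale invariant. Since
$\Delta_Lg=0$, we get
\begin{equation}\label{evolution}
\pr_th=-Lh,\qquad(\pr_t-\Delta)|h|^2=-2|\nabla h|^2+4R_{ipjq}h^{ij}h^{pq}.
\end{equation}
In the second equation, the cubic terms coming from $L$ and from $\pr_tg^{ij}=2h^{ij}$ cancel. By
Kato's inequality $|\nabla|h||\le|\nabla h|$, it follows that
\begin{equation}\label{kato}
|h|\,(\pr_t-\Delta)|h|\le2R_{ipjq}h^{ij}h^{pq}\qquad\text{where }h\ne0 .
\end{equation}

\end{document}
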